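\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\TJF}{\mathrm{TJF}}
\newcommand{\TEJF}{\mathrm{TEJF}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
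\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{$C_n$-equivariant $\TMF$ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Lin, Tominaga and Yamashita on
$\RO(C_2)$-graded and $C_3$-equivariant $\TMF$. The method is to write
$C_n$-fixed points as fixed points of a two-dimensional torus and then
diagonalize a binary quadratic form. It also shows that $\TMF^{C_n}$ is the
endomorphism module of $\TJF_n$, integrally, for every odd $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Lurie \cite{Lurie} and Gepner--Meier \cite{GM} refines the spectrum
$\TMF$ of topological modular forms to a genuine equivariant spectrum. Its fixed
points for the circle $\T=U(1)$, in all gradings, are the topological Jacobi forms
$\TJF_k$, and these have small cell structures \cite{BM}. The fixed points for a
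cyclic group $C_n$ are harder to describe.

Meier \cite{Meier} decomposed $\TMF^{C_n}$ at primes not dividing $n$, and Chua
\cite{Chua} treated $\TMF^{C_2}$ at the prime $2$. Lin, Tominaga and Yamashita
\cite{LTY} then determined $C_2$-equivariant $\TMF$ in every $\RO(C_2)$-grading,
related it to $\Spin(k)$ by a level-rank duality, and determined $\TMF^{C_3}$ at
the prime $3$. They present each module as the cofiber of a map between spectra
$\TJF_k$. To identify the maps they use Jacobi forms and descent spectral sequence
calculations \cite{Tominaga,BM}, including an exotic extension at $3$.

Here we replace the cofiber by a second circle. If $a,z$ are the coordinates of
$\T^2$, Riemann--Roch gives
\begin{equation}\label{eq:intro}
 \TMF[W]^{C_n}\simeq \TMF[W(a)+a^nz-z-1]^{\T^2}\qquad (W\in\RO(\T)).
\end{equation}
A twist of $\T^2$ matters only through its dimension and its quadratic form.
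When $W$ is $k$ times the standard character, the form in \eqref{eq:intro} is
$(k+n^2)A^2+2nAZ$. It remains to complete the square:
\begin{equation}\label{eq:squares}
 nA^2+2nAZ=n(A+Z)^2-nZ^2,\qquad A^2+4AZ=(A+2Z)^2-4Z^2 .
\end{equation}
The first identity gives
\[
 \TMF^{C_n}\simeq\TJF_n\otimes D(\TJF_n)\qquad\text{for odd }n
\]
(Theorem~\ref{thm:end}), and the $C_3$ theorem of \cite{LTY} is read off from the
case $n=3$. The second gives the level-rank duality between $C_2$ and $\Spin(2)$,
and the other dualities follow by induction. We recover the three main theorems
of \cite{LTY} as Theorems~\ref{thm:untwisted}, \ref{thm:twisted} and~\ref{thm:C3}.

The only computations we quote are the cell structures of $\TJF_k$ and $\TMF_1(2)$
and a few low homotopy groups of $\TMF$. The proof in \cite{LTY} also draws on
Thom isomorphisms and dualizability statements from work in preparation. The
instances needed here are proved below, from one vanishing statement for $SU(n)$.

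Several ideas have precedents. Formula \eqref{eq:intro} is a homotopical form of
the computation of the cohomology of the Poincar\'e bundle \cite{MumAV,Mukai}. It
also mirrors the description of $\Z/n$ gauge theory as a $U(1)^2$ Chern--Simons
theory \cite{MMS}. Theorem~\ref{thm:end}, which we have not found in the
literature, is an analogue of the Stone--von Neumann theorem for theta groups
\cite{MumEq}. Modules over $\TMF$ attached to bilinear forms are studied in
\cite{GKMP,Li}. A Fourier duality of Gepner and Yamashita, announced in
\cite[Fact 2.11, Example 2.16]{OY}, is close to our $\Spin(2)$ case; we do not
use it. The induction on $k$ follows the pattern of \cite{LY,LTY}, and
Section~\ref{sec:untwisted} is essentially the argument of \cite{LTY} with its
computational input removed.

Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:general}
proves \eqref{eq:intro}. Sections~\ref{sec:C2} and~\ref{sec:C3} treat $C_2$ and
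$C_3$. Appendix~\ref{app} proves the vanishing statement.

\subsection{Notations and conventions}

\begin{itemize}
\item For $W\in\RO(G)$ we put $\TMF[W]=\TMF\otimes S^W$ and $\overline W=W-\dim W$.
An integer in a twist is a trivial representation. The Euler class $S^0\to S^V$
is $\chi(V)$, and $S(V)$ is the unit sphere.
\item $\mu$ is the standard character of $\T$, $\rho$ is its restriction to $C_n$,
$\lambda$ is the sign representation of $C_2$, and $H$ is the standard
representation of $Sp(1)$. Characters are multiplied as functions and added in
$\RO$. We put
\[
 \TJF_k=\TMF[k\mu]^{\T},\qquad \TEJF_{2k}=\TMF[kH]^{Sp(1)}.
\]
\item Tensor products and duals $D$ of $\TMF$-modules are taken over $\TMF$. For a
finite spectrum, $D$ is the Spanier--Whitehead dual.
\item For a $(K\times G)$-spectrum $Y$, we regard $Y^G$ as a $K$-spectrum. Here $K$
may be any compact Lie group.
\end{itemize}

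\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant $\TMF$}

Let $p\colon\cE\to\cM$ be the universal oriented elliptic curve, with zero section
$e$. For a torus $T$ put $\cE_T=\mathrm{Hom}(\widehat T,\cE)$.

\begin{fact}[\cite{GM,GLP}]\label{fact:GM}
$\TMF$ refines to a global $E_\infty$-ring for abelian compact Lie groups. For each
torus $T$ there is an exact symmetric monoidal functor $\cF$ from finite
$T$-spectra to $\mathrm{QCoh}(\cE_T)$, with $\Gamma\cF(X)\simeq(\TMF\otimes X)^T$.
These functors commute with pullback along homomorphisms of tori, and $\cF$ sends
$\chi(\mu)$ to $\cO\to\cO(e)$.
\end{fact}

As in \cite{GM}, the theory for other groups is Kan extended from abelian ones.
Thus the $G$-spectrum $\TMF$ is \emph{complete}, meaning cofree for the family of
abelian subgroups. Equivalences of complete spectra are detected on abelian
subgroups. Twisting by $W$ and the functor $Y\mapsto Y^G$ preserve completeness.

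A \emph{chart} is an \'etale map $\operatorname{Spec}R\to\cM$. By \cite{MM}, global
sections identify $\mathrm{QCoh}(\cM)$ with $\TMF$-modules. So tensoring with $R$
is base change to the chart, and equivalences can be checked on charts.

If $G$ acts transitively on $S(V)$ with stabilizer $G'$, the cofiber sequence
$S(V)_+\to S^0\to S^V$ gives the \emph{stabilization sequence}
\begin{equation}\label{eq:stab}
 \TMF[W-V]^G\xrightarrow{\chi(V)}\TMF[W]^G\xrightarrow{\res}\TMF[W]^{G'} .
\end{equation}
We use the following standard nonequivariant groups.

\begin{fact}[\cite{BR}]\label{fact:pi}
We have $\pi_0\TMF=\Z[j]$, $\pi_{-1}\TMF=\pi_7\TMF=0$,
$\pi_2\TMF=\eta\,\pi_1\TMF$ and $\pi_6\TMF=\nu\,\pi_3\TMF$.
\end{fact}

\subsection{Topological Jacobi forms}

\begin{lem}[Riemann--Roch]\label{lem:RR}
Let $b$ be a character of $K$, and let $z$ be the coordinate of $\T$ in
$K\times\T$. Then $\chi(bz)\colon\TMF\to\TMF[bz]^{\T}$ is an equivalence of
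$K$-spectra.
\end{lem}

\begin{proof}
The automorphism $(k,z)\mapsto(k,b(k)z)$ reduces us to $b=1$. By completeness we
may take $K$ abelian, and by enlarging $K$ we may take it to be a torus. Smash
with a finite $K$-spectrum $X$ and take fixed points. The map becomes
$\Gamma(\cE_K,\cF X)\to\Gamma(\cE_K\times_\cM\cE,\cF X\boxtimes\cO(e))$. This is an
equivalence because $\cO\to p_*\cO(e)$ is one, by the classical Riemann--Roch
theorem.
\end{proof}

In particular $\TJF_1=\TMF\cdot\chi(\mu)$. By \eqref{eq:stab}, every $\TJF_m$ is a
finite module, and $\TJF_0=\TMF\cdot1\oplus\TMF[1]\cdot\tr_e^\T(1)$. Write
$\int\colon\TJF_0\to\TMF[1]$ for the second projection.

\begin{lem}[Serre duality]\label{lem:serre}
For $m\neq0$, the pairing $\int fg$ gives $\TJF_{-m}\simeq D(\TJF_m)[1]$. Under it
$\chi(\mu)$ is self-adjoint, and $\res$ is adjoint to $\pm\tr_e^\T$.
\end{lem}

\begin{proof}
Take $m>0$. On the homotopy groups over a chart, the pairing is the perfect
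pairing $H^0(\cO(me))\otimes H^1(\cO(-me))\to H^1(\cO)$. The last assertion follows
from $\tr(1)f=\pm\tr(\res f)$.
\end{proof}

\begin{fact}[{\cite[Theorem 1.7]{BM}}]\label{fact:BM}
For $k\ge1$ let $P_k$ be the cofiber of the reduced transfer
$\Sigma\C P^{k-1}\to S^0$. Then $\TJF_k\simeq\TMF\otimes P_k$, and $\chi(\mu)$
corresponds to the inclusion $P_k\subset P_{k+1}$.
\end{fact}

In particular $P_3=S^0\cup_\nu e^4\cup_\eta e^6$. Since $\pi_5P_2=\Z/2$, there is a
class $\hat c\in\pi_6P_3$ of degree $2$ on the top cell.

\begin{lem}\label{lem:pi6}
The projection to the top cell, $\res\colon\pi_6\TJF_3\to\pi_0\TMF$, is injective.
\end{lem}

\begin{proof}
By Fact~\ref{fact:pi}, $\pi_6\TJF_2$ injects into $\pi_2\TMF=\eta\,\pi_1\TMF$. So
the attaching map $\pi_1\TMF\to\pi_6\TJF_2$ of the $6$-cell is onto, and
$\pi_6\TJF_2\to\pi_6\TJF_3$ is zero.
\end{proof}

The same argument over the sphere shows that $\hat c$ is unique.

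\subsection{Thom classes}

Restrict $W\in\RO(G)$ to a torus and write it as $\sum\pm x_i$ plus an integer,
where the $x_i$ are characters. Its \emph{quadratic form} is
$q(W)=\sum\pm(dx_i)^2$. On the diagonal torus of $SU(n)$ this is a multiple
$\ell\,q(\C^n)$, and $\ell$ is the \emph{level} of $W$. The representation $\C^n$
and the vector representation $\R^6$ of $SU(4)=\Spin(6)$ have level $1$. The
adjoint representation has level $n$.

\begin{prop}\label{prop:vanish}
If $W\in\RO(K\times SU(n))$ has level $\ell$ on $SU(n)$, with $-n<\ell<0$, then the
$K$-spectrum $\TMF[W]^{SU(n)}$ is zero.
\end{prop}

This reflects the vanishing of $H^*(\mathbb P^{n-1},\cO(\ell))$. Statements of this
kind are due to Gepner and Meier, in forthcoming work quoted in \cite{LY}. A
direct proof is in Appendix~\ref{app}.

A \emph{Thom class} of degree $W$ is an invertible element of $\pi_0\TMF[W]^G$. We
write $W\sim W'$ if there is one of degree $W'-W$.

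\begin{cor}\label{cor:thom}
\leavevmode
\begin{enumerate}
\item If $W\in\RO(K\times SU(n))$ has level $0$ and restricts to $0$ on $K$, there
is a unique class of degree $W$ restricting to $1$ on $K$. It is a Thom class.
\item Let $G$ be $SU(n)$, or $\Spin(k)$ with $3\le k\le6$. Then $\TMF^G\simeq\TMF$
as $K$-spectra. Hence a Thom class on $K\times G$ is determined by its degree and
its restriction to $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $W$ have level $0$. By \eqref{eq:stab} and Proposition~\ref{prop:vanish}, each
restriction along $SU(n)\supset SU(n-1)\supset\dots\supset1$ is an equivalence.
This gives the class in (1), and the class for $-W$ is its inverse. It also gives
(2) for $SU(n)$, and so for $\Spin(3)=SU(2)$, $\Spin(4)=SU(2)^2$ and $\Spin(6)$.
For $\Spin(5)$ use \eqref{eq:stab} with $V=\R^6$.
\end{proof}

For example, $H_1\otimes_\bH H_2+4\sim H_1+H_2$ on $Sp(1)\times Sp(1)$. Pull this
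Thom class back along two characters $x,y$ of a torus. The result is a Thom class
$\Pi(x,y)$ of degree $2x+2y-xy-xy^{-1}-4$, which expresses the parallelogram law
\[
 \overline{xy}+\overline{xy^{-1}}\sim2\overline x+2\overline y .
\]

\begin{lem}\label{lem:q}
On a torus of rank at most $2$, we have $W\sim W'$ whenever $\dim W=\dim W'$ and
$q(W)=q(W')$. On $C_n$ we have $n^2\overline\rho\sim0$ and $2n\overline\rho\sim0$.
\end{lem}

\begin{proof}
It suffices to treat $\T^2$, with coordinates $a,z$. The forms $q(a),q(z),q(az)$
are a basis of the group of forms that occur. Let $g$ be the homomorphism from
this group to $\RO(\T^2)/{\sim}$ that sends them to
$\overline a,\overline z,\overline{az}$. The function $h(x)=\overline x-g(q(x))$ on
the character lattice satisfies the parallelogram law and vanishes at $1,a,z,az$.
It is therefore affine along every row and column of the lattice, and so it is
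zero. For the second claim, restrict $\overline{\mu^m}\sim m^2\overline\mu$ to $C_n$
for $m=n$ and $m=n+1$.
\end{proof}

We also need a K\"unneth formula. Call $(G,W)$ \emph{good} if $\TMF[W]^G$ is a
finite module and, for every $K$, the product map
$\TMF\otimes\TMF[W]^G\to\TMF[W]^G$ is an equivalence of $K$-spectra. In that case
\begin{equation}\label{eq:kunneth}
 \TMF[W']^K\otimes\TMF[W]^G\simeq\TMF[W'+W]^{K\times G}\qquad(W'\in\RO(K)).
\end{equation}
Goodness is preserved by shifts and by $\sim$, and it satisfies two-out-of-three
in \eqref{eq:stab}. It holds for the trivial group, for $(\T,\mu)$ by
Lemma~\ref{lem:RR}, and for $(G,0)$ with $G$ as in Corollary~\ref{cor:thom}(2). By
induction it holds for all twists of $\T$. It then holds for the vector
representations of $SU(k)$, of $Sp(k)$ with $k\le2$, and of $\Spin(k)$ with
$2\le k\le6$.

\section{General strategy: adding a second circle}\label{sec:general}

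Write $\T^2=\T_a\times\T_z$, and put $A=da$, $Z=dz$. For $W\in\RO(\T)$, let $W(a)$
be its pullback along $a$.

\begin{prop}\label{prop:main}
For $n\ge1$ and $W\in\RO(\T)$ there is an equivalence of fiber sequences
\[
\xymatrix@C=3.2em{
\TMF[W(a)+a^nz-z]^{\T^2}\ar[r]^-{\chi(z)}\ar[d]^{\Phi}_\simeq&
\TMF[W(a)+a^nz]^{\T^2}\ar[r]^-{z=1}&\TMF[W+\mu^n]^{\T}\ar@{=}[d]\\
\TMF[W+1]^{C_n}\ar[r]^-{\tr}&\TMF[W]^{\T}\ar[r]^-{\chi(\mu^n)}
\ar[u]_{\chi(a^nz)}^\simeq&\TMF[W+\mu^n]^{\T}.}
\]
Up to sign, $\Phi$ is restriction to $C_n\times\T_z$ followed by $\int$ in the
variable $z$.
\end{prop}

\begin{proof}
The stabilization sequence for $z$ is a fiber sequence of $\T_a$-spectra
\[
 \TMF[a^nz-z]^{\T_z}\to\TMF[a^nz]^{\T_z}\to\TMF[a^n].
\]
By Lemma~\ref{lem:RR}, its middle term is $\TMF\cdot\chi(a^nz)$. Setting $z=1$ turns
this generator into $\chi(a^n)$. So the sequence is $\TMF$ smashed with
$S(a^n)_+\to S^0\to S^{a^n}$. In particular we get
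\[
 \Psi\colon\TMF\otimes S(a^n)_+\simeq\TMF[a^nz-z]^{\T_z}.
\]
Twist by $W$ and take fixed points. Since $S(a^n)=\T/C_n$, the Wirthm\"uller
isomorphism gives the diagram.

The Wirthm\"uller isomorphism is restriction to $C_n$ followed by the collapse
$S(a^n)_+\to S^1$. Over $C_n$, the map $\Psi$ takes the form
$\TMF\otimes S^1_+\to\TMF\otimes\TJF_0$. It sends the base point of the circle to
$1$, because both are described by the null-homotopy of $S^0\to S^\C$ along the
positive real axis. It sends the top cell to $\pm\tr_e^\T(1)$, because it commutes
with the connecting maps. Thus $\int\circ\,\Psi$ is the collapse, up to sign.
\end{proof}

\begin{thm}\label{thm:end}
For every $n\ge1$ there are equivalences of $\TMF$-modules
\[
 \TMF[n\overline\rho]^{C_n}\simeq\TJF_n\otimes D(\TJF_n)
 \simeq\TMF\otimes P_n\otimes DP_n .
\]
If $n$ is odd, the left side is $\TMF^{C_n}$.
\end{thm}

\begin{proof}
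By Lemma~\ref{lem:q}, $n\overline\rho\sim(n-n^2)\overline\rho$, and
$n\overline\rho\sim0$ for odd $n$. Take $W=(n-n^2)\overline\mu$. The twist
$W(a)+a^nz-z$ has dimension $0$ and quadratic form $nA^2+2nAZ$. By
\eqref{eq:squares} and Lemma~\ref{lem:q}, it is equivalent to $n(az)-nz$. Since
$az$ and $z$ are coordinates on $\T^2$, Proposition~\ref{prop:main} and
\eqref{eq:kunneth} give
\[
 \TMF[n\overline\rho+1]^{C_n}\simeq\TMF[n(az)-nz]^{\T^2}\simeq\TJF_n\otimes\TJF_{-n}.
\]
Now apply Lemma~\ref{lem:serre} and Fact~\ref{fact:BM}.
\end{proof}

\section{Application 1: the group $C_2$}\label{sec:C2}

We have $\rho=2\lambda$, so $8\overline\lambda\sim0$ by Lemma~\ref{lem:q}. It is
therefore enough to determine $\TMF[k\lambda]^{C_2}$ for $-1\le k\le6$.

\subsection{The twists $0$ and $\pm\lambda$}\label{sec:untwisted}

The squaring map $S^\mu\to S^{\mu^2}$ defines a class
\[
 c\in\pi_0\TMF[\mu^2-\mu]^\T\cong\pi_6\TJF_3,\qquad
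 c\,\chi(\mu)=\chi(\mu^2),\qquad \res(c)=2 .
\]
By Lemma~\ref{lem:pi6}, $c$ is the image of $\hat c$, up to sign.

\begin{thm}\label{thm:untwisted}
Let $C$ be the cofiber of $S^{-2}\xrightarrow{\hat c}P_3[-8]\subset P_4[-8]$. Then
\[
 \TMF^{C_2}\simeq\TMF\otimes(S^0\oplus C),\quad
 \TMF[\lambda]^{C_2}\simeq\TMF\otimes C,\quad
 \TMF[-\lambda]^{C_2}\simeq\TMF\otimes DC .
\]
\end{thm}

\begin{proof}
The squaring map is the unreduced suspension of $\T\to\T/C_2$, so its cofiber is
$\Sigma\,\T_+\wedge_{C_2}S^\lambda$. Homology and cohomology give fiber sequences
\[
 \TJF_1\xrightarrow{c}\TMF[\mu^2]^\T\to\TMF[\lambda+2]^{C_2},\qquad
 \TMF[-\lambda-1]^{C_2}\to\TMF[-\mu^2]^\T\xrightarrow{c}\TJF_{-1}.
\]
The first map $c$ is $c\,\chi(\mu)\colon\TMF\to\TJF_4[-6]$, which computes
$\TMF[\lambda]^{C_2}$. The second map $c$ is its Serre dual, so
$\TMF[-\lambda]^{C_2}\simeq D(\TMF[\lambda]^{C_2})$. Finally, the fiber sequence
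$\TMF\xrightarrow{\tr}\TMF^{C_2}\to\TMF[\lambda]^{C_2}$ is split by
$\int\circ\,\tr_{C_2}^\T$.
\end{proof}

\subsection{The twists $k\lambda$ for $2\le k\le6$: level-rank duality}

We treat three families at once. The last two recover dualities of \cite{LY}.
\[
\begin{array}{c|c|c|c|c}
\bF&K&L&G_k&\text{range}\\\hline
\R&C_2&\lambda&\Spin(k)&2\le k\le6\\
\C&\T&\mu&SU(k)&1\le k\le4\\
\bH&Sp(1)&H&Sp(k)&0\le k\le2
\end{array}
\]
Let $V_k=\bF^k$ be the vector representation of $G_k$, and put
\[
 M_k=\TMF[kL]^K,\qquad B_k=\TMF[\overline V_k]^{G_k},\qquad
 \Theta_k=kL+\overline V_k-L\otimes_\bF V_k .
\]
The twist $\Theta_k$ restricts to $0$ on both factors of $K\times G_k$. For the
largest $k$ in each row, one factor is a special unitary group.
Corollary~\ref{cor:thom} then gives a Thom class $u_k$ of degree $\Theta_k$,
restricting to $1$ on both factors. For smaller $k$, define $u_k$ by restriction.
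By \eqref{eq:kunneth}, the class
\[
 F_k=u_k\,\chi(L\otimes_\bF V_k)\in\pi_0(M_k\otimes B_k)
\]
is a map $F_k\colon DB_k\to M_k$. We add a superscript $\C$ or $\bH$ for the last
two rows. By the uniqueness in Corollary~\ref{cor:thom}, any sigma orientation
compatible with restriction yields these same classes $u_k$. So $F_k$ is the
level-rank duality morphism of \cite{LTY}.

\begin{thm}\label{thm:twisted}
\leavevmode
\begin{enumerate}
\item $F_k$ is an equivalence in all three rows. In particular
\[
 F_k\colon D\bigl(\TMF[\overline V_k]^{\Spin(k)}\bigr)\simeq\TMF[k\lambda]^{C_2}
 \qquad(2\le k\le6).
\]
\item These maps induce equivalences\footnote{The shift in $\TJF_{-4}[7]$ is
printed as $9$ in \cite{LTY}. Lemma~\ref{lem:serre} gives $7$.}
\begin{align*}
\TMF[2\lambda]^{C_2}&\simeq D(\TJF_4)[8]\simeq\TJF_{-4}[7],\\
\TMF[3\lambda]^{C_2}&\simeq D(\TEJF_4)[8]\simeq\TEJF_{-8}[13],\\
\TMF[4\lambda]^{C_2}&\simeq D(\TEJF_2\otimes\TEJF_2)[8]\simeq\TEJF_2\otimes\TEJF_2,\\
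\TMF[5\lambda]^{C_2}&\simeq\TEJF_4,\\
\TMF[6\lambda]^{C_2}&\simeq\TJF_4 .
\end{align*}
\item Up to signs, and for a suitable orientation of $\rho\cong2\lambda$, the
following is an equivalence of fiber sequences:
\[
\xymatrix@C=4em{
D(\TJF_4)[7]\ar[r]^{D\chi(\mu)}\ar[d]_{F_2}&
D(\TJF_3)[7]\ar[r]^-{D\,\tr}\ar[d]^{\text{Serre}}&\TMF\ar[d]^{\chi(\mu)}\\
\TMF[2\lambda-1]^{C_2}\ar[r]^-{\tr}&\TJF_{-3}[6]\ar[r]^-{\chi(\mu^2)}&\TJF_1 .}
\]
\item Under (2), the four maps $\chi(\lambda)$ between consecutive twists are, in
order, $D(\res^\T_{Sp(1)})$, the dual of multiplication, multiplication, and
$\res^\T_{Sp(1)}$.
\end{enumerate}
\end{thm}

\subsubsection*{Step 1: the case of $\Spin(2)$}

Here $G_2=\T_z$ and $V_2=z^2$. The second identity in \eqref{eq:squares} says that
$az^2-z^2\sim(a-a^2)+a^2z-z$. An explicit Thom class for this is
\[
 u=\Pi(az,z)\,\Pi(az,a)^{-1}\,\Pi(z,z)^{-1}\,\Pi(a,a),
\]
which we scale by a unit from $\T_a$ so that $u|_{z=1}=1$. The same formula makes
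sense for $a\in C_2$ and $z\in Sp(1)$, and there it has degree $\Theta_3$. By
uniqueness it defines $u_3$. Hence $u$ restricts to $u_2$ on $C_2\times\T_z$.

Now consider
\begin{equation}\label{eq:three}
\begin{split}
 \TMF[-z^2]^{\T_z}&\xrightarrow{\chi(az^2)}\TMF[az^2-z^2]^{\T^2}\\
 &\xrightarrow{\ u\ }\TMF[(a-a^2)+a^2z-z]^{\T^2}
 \xrightarrow{\ \Phi\ }\TMF[2\lambda-1]^{C_2}.
\end{split}
\end{equation}
The first map is an equivalence by Lemma~\ref{lem:RR} in the variable $a$. The last
is an equivalence by Proposition~\ref{prop:main} with $W=\mu-\mu^2$. The composite
is $f\mapsto\pm\int f\,u_2\,\chi(\lambda\otimes V_2)$. Under Serre duality this is
$\pm F_2[-1]$. So $F_2$ is an equivalence.

\subsubsection*{Step 2: induction on $k$}

The other two rows start with the equivalences
$F_1^\C=\chi(\mu)\colon\TMF\to\TJF_1$ and $F_0^\bH=1\colon\TMF\to\TMF^{Sp(1)}$.
Beyond the start of any row we have $\TMF^{G_k}\simeq\TMF$. With $d=\dim_\R L$,
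the stabilization sequences for $V_k$ and $L$ therefore give the rows of
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@C=4em{
DB_{k-1}\ar[r]^{D\,\res}\ar[d]_{F_{k-1}}&DB_k\ar[r]\ar[d]^{F_k}&\TMF[dk]\ar@{=}[d]\\
M_{k-1}\ar[r]^{\chi(L)}&M_k\ar[r]^-{\res}&\TMF[dk].}}
\end{equation}
We claim that this is a map of fiber sequences, which proves (1).

Maps between the two rows are classified by the fiber of
$M_k\otimes B_k\to\TMF[dk]\otimes B_{k-1}$. By \eqref{eq:kunneth}, this fiber is
the $(kL+\overline V_k)$-twisted $(K\times G_k)$-equivariant cohomology of
\[
 X=\{(l,v)\in L\times V_k:|l|,|v|\le1\}\big/\bigl(S(L)\times S(V_k)\bigr).
\]
The three components of a map are its restrictions to the subspaces
$S^L\wedge S(V_k)_+$, $S^0$ and $S(L)_+\wedge S^{V_k}$ of $X$.

Take $u_k$ times the class of $X\to S^{L\otimes V_k}$, $(l,v)\mapsto l\otimes v$.
For a fixed unit vector $v$, this map is the inclusion
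$S^L\to S^{L\oplus(L\otimes V_{k-1})}$, which gives $F_{k-1}$. At the origin it gives
$F_k$. For $l=1$ it is the identity of $S^{V_k}$, which gives $1$. This proves the
claim.

\subsubsection*{Step 3: statements (2) and (4)}

The chain $\Spin(2)\subset\dots\subset\Spin(6)$ is
\[
 \T\subset Sp(1)\subset Sp(1)^2\subset Sp(2)\subset SU(4).
\]
On $SU(4)$ we have $\overline{\R^6}\sim\overline{\C^4}$ by Corollary~\ref{cor:thom}.
Restricting this one Thom class identifies $B_2,\dots,B_6$, compatibly with
restriction, with
\[
 \TJF_4[-8],\quad\TEJF_4[-8],\quad
 (\TEJF_2\otimes\TEJF_2)[-8]=B_1^\bH\otimes B_1^\bH,\quad B_2^\bH,\quad B_4^\C .
\]
Applying $F_1^\bH\otimes F_1^\bH$, $F_2^\bH$ and $F_4^\C$ to the last three, and
Serre duality to the first, gives all of (2) except the description by
$\TEJF_{-8}$.

For that, note that $\TMF[-H]^{Sp(1)}$ and $\TMF[H-\Ad]^{Sp(1)}$ vanish by
Proposition~\ref{prop:vanish}. The sequence $S(3H)_+\to S^0\to S^{3H}$ then
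identifies $\TEJF_4$ with the $\TMF$-cohomology of the Thom spectrum
$(\bH P^2)^{-2H}$. By the Adams isomorphism, it identifies
$\TMF[-2H-\Ad]^{Sp(1)}$ with the homology of the same spectrum. Since
$\Ad\sim2H-5$, we get $D(\TEJF_4)\simeq\TEJF_{-8}[5]$.

By \eqref{eq:ladder}, $\chi(\lambda)$ is dual to restriction along the chain. This
gives the first two maps in (4). For the other two, $F_2^\bH$ restricts on
$Sp(1)\times Sp(1)^2$ to the product of two copies of $F_1^\bH$, and $F_2^\bH$ and
$F_4^\C$ agree on $\T\times Sp(2)$. In both cases the Euler classes agree because
the representations do, and the Thom classes agree by uniqueness.

\subsubsection*{Step 4: statement (3)}

Each map in \eqref{eq:three} extends to the stabilization sequence for $z$. This
gives an equivalence between the rows in (3), with the stated outer maps. Its
middle map is the automorphism $\theta$ of $\TMF[\mu-\mu^2]^\T\simeq\TJF_{-3}[6]$
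defined by
\begin{equation}\label{eq:theta}
 u\,\chi(az^2)\,f(z)=\chi(a^2z)\,(\theta f)(a).
\end{equation}
It remains to identify $\theta$. Let $w$ be the involution induced by complex
conjugation. By Fact~\ref{fact:pi}, the units of $\pi_0\TJF_0$ are $\pm1$. So $w$
commutes with Thom classes and with Serre duality up to sign.

An automorphism of $\TJF_3$ that fixes $\TJF_2$ has the form $1+x\cdot\res$ with
$x\in\pi_6\TJF_3$. Evaluating on $c$ shows that it acts on the top cell by
$1+\res(x)$, which must be $\pm1$. By Lemma~\ref{lem:pi6}, there are at most two
such automorphisms. They are $1$ and $w$. Indeed, $w$ acts by $-1$ on the top
cell, and it fixes $\TJF_2$ because $\TEJF_2\to\TJF_2$ is an equivalence, its
fiber being $\TMF[H-\Ad]^{Sp(1)}=0$.

Setting $a=z^{-1}$ in \eqref{eq:theta} gives $\chi(\mu)\circ w\theta=\pm\chi(\mu)$. So
the Serre dual of $\pm w\theta$ fixes $\TJF_2$, and $\theta$ is $\pm1$ or $\pm w$.
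Reversing the orientation of $\rho\cong2\lambda$ in the bottom row replaces $\theta$
by $\pm w\theta$. This completes the proof of Theorem~\ref{thm:twisted}. \qed

\section{Application 2: the group $C_3$}\label{sec:C3}

By Lemma~\ref{lem:q}, the sequence
$\TMF[6\mu-\mu^3]^\T\xrightarrow{\chi(\mu^3)}\TMF[6\mu]^\T\to\TMF[6\rho]^{C_3}$
rotates to a fiber sequence
\begin{equation}\label{eq:C3}
 \TJF_6[-12]\xrightarrow{\res}\TMF^{C_3}\xrightarrow{\tr}\TJF_{-3}[5].
\end{equation}
Let $\alpha$ be the $3$-localization of $\nu$.

\begin{thm}\label{thm:C3}
Integrally, $\TMF^{C_3}\simeq\TMF\otimes P_3\otimes DP_3$. The sequence
\eqref{eq:C3} splits after inverting $2$. Localized at $3$,
\begin{align*}
 \TMF^{C_3}&\simeq\TJF_6[-12]\oplus\TJF_{-3}[5]\\
 &\simeq\TMF_1(2)[-12]\oplus\TMF/\alpha[-6]\oplus\TMF\oplus\TMF\oplus\TMF/\alpha[2],
\end{align*}
and $\TMF_1(2)[-12]\simeq\TMF\otimes(S^{-4}\cup_\alpha e^0\cup_\alpha e^4)$.
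\end{thm}

\begin{proof}
The first claim is Theorem~\ref{thm:end}.

For the splitting, it suffices by Serre duality to show that $2$ kills the map
$\chi(\mu^3)\colon\TMF[-6\mu]^\T\to\TMF[\mu^3-6\mu]^\T$. By
Proposition~\ref{prop:main}, this map is restriction to $z=1$ in the twist
$a^3z-6a$. The quadratic form of that twist is $3(A+Z)^2-2Z^2$. So, up to a shift,
the map is
\[
 1\otimes\res\colon\TJF_3\otimes\TJF_{-2}\to\TJF_3\otimes\TMF[-4].
\]
Now $2\,\res(f)=\res(cf)$, and $cf$ lies in $\TJF_1=\TMF\cdot\chi(\mu)$, on which
$\res$ is null. This proves the splitting.

Localize at $3$, and put $Q=S/\alpha$. Then $P_3\simeq Q\oplus S^6$ and
$DQ\simeq Q[-4]$, so
\[
 P_3\otimes DP_3\simeq(Q\otimes Q)[-4]\oplus Q[-6]\oplus Q[2]\oplus S^0 .
\]
The swap splits $Q\otimes Q$ into $S^4$ and a complex $Y$ with cells in degrees
$0,4,8$. By the Cartan formula, $\mathcal P^1\mathcal P^1$ is nonzero on the bottom
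class of $Y$. So consecutive cells of $Y$ are attached by $\pm\alpha$. Since
$\pi_7\TMF=0$, this determines $\TMF\otimes Y$. Finally,
$\TMF\otimes(S^0\cup_\alpha e^4\cup_\alpha e^8)\simeq\TMF_1(2)$ by \cite{Mathew}, and
$\TMF_1(2)$ is $8$-periodic because its coefficient $a_4$ divides the
discriminant.
\end{proof}

\appendix
\section{Vanishing for $SU(n)$}\label{app}

We prove Proposition~\ref{prop:vanish}. Let $G=SU(n)$, let $T$ be its diagonal
torus, and let $\fn$ be the $T$-representation $\mathfrak g/\mathfrak t$.

For a chart $R$, consider the completion of $R\otimes_\TMF\TMF$, for each group.
These spectra satisfy Fact~\ref{fact:GM} over $R$. Their limit over any covering
sieve of charts is equivariant $\TMF$, since both sides are complete and for tori
this is \'etale descent. So we may work over one chart. We may also assume that
its classical elliptic curve $E$ has a section $s$ disjoint from $e$, and that
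$H^0(E,\cL)$ has a basis $g_1,\dots,g_n$, where $\cL=\cO((n-1)e+s)$.

We have $E_T=\{(z_1,\dots,z_n)\in E^n:\sum z_i=0\}$. The line bundle underlying
$\cF(S^\fn)$ is $\cO(\Delta)$, where $\Delta=\sum_{i<j}\{z_i=z_j\}$. It is ample on
fibers, so $\pi_0R[\fn]^T=H^0(E_T,\cO(\Delta))$.

\begin{lem}\label{lem:unit}
There is $f\in\pi_0R[\fn]^T$ whose transfer is a unit of $\pi_0R^G$.
\end{lem}

\begin{proof}
Consider the Frobenius--Stickelberger determinant $\delta=\det(g_i(z_j))$ on $E_T$.
It is the determinant of
\[
 H^0(\cL)\to H^0(\cL|_{[z_1]+\dots+[z_n]})\to\textstyle\bigoplus_j\cL|_{z_j}.
\]
The first map is invertible, because $\cL(-\sum[z_j])$ is nontrivial of degree
zero on each fiber. The second is locally a Vandermonde matrix. So $\delta$ has
divisor $\Delta$, and $f=g_1(z_1)\cdots g_n(z_n)/\delta$ is a section of
$\cO(\Delta)$. Expanding the determinant gives $\sum_{\sigma\in\Sigma_n}\sigma f=1$.

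We compute the image of $\res_T\tr f$ in $H^0(E_T,\cO)$. We may first invert the
Euler classes of the nontrivial characters of $T$, since these are not zero
divisors in $\cO$. This replaces $G/T$ by its fixed set $\Sigma_n$, and gives the
usual localization formula $\sum_\sigma\sigma f=1$. The kernel of
$\pi_0R^T\to H^0(E_T,\cO)$ is nilpotent, so $\res_T\tr f$ is a unit. Every abelian
subgroup of $G$ is conjugate into $T$. By completeness, $\tr f$ is a unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
By Frobenius reciprocity, the composite of $K$-spectra
\[
 R[W]^G\xrightarrow{\res}R[W]^T\xrightarrow{f}R[W+\fn]^T\xrightarrow{\tr}R[W]^G
\]
is multiplication by $\tr f$, hence an equivalence. Since $R[W]^G$ is complete, it
suffices to show that $f$ is zero on the homotopy groups of geometric $K$-fixed
points, for every abelian $K$.

Twisting by a representation of $K$, we may assume that $W$ has no $T$-fixed part.
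Its restriction to $K\times T$ is then a signed sum of complex characters. Embed
$K$ in $K'=\T^m$ by nontrivial characters, and extend $W|_{K\times T}$ to
$K'\times T$. Put $\cN=\cF(S^W)$, and let $U$ be the affine open
$(E\smallsetminus e)^m$ of $\cE_{K'}$.

Geometric $K$-fixed points are the filtered colimit of the functors
$(-\otimes X)^{K'}$. Here $X=D(K'/K_+)\otimes S^V$, and $V$ runs over complex
representations of $K'$ with $V^K=0$. The colimit inverts the Euler classes of the
$m$ coordinates, which replaces $\cE_{K'}$ by $U$. So the map we must study is a
filtered colimit of tensor products, over $\cO(U)$, of
\begin{equation}\label{eq:null}
 f\colon\Gamma(U\times\cE_T,\cN)\to\Gamma(U\times\cE_T,\cN\otimes\cF(S^\fn))
\end{equation}
with the modules $\Gamma(U,\cF X)$. It is enough to show that \eqref{eq:null} is
null as a map of $\cO(U)$-modules.

Restrict to a geometric fiber over $U$. By the theorem of the cube, the two
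underlying line bundles are numerically $\ell$ and $\ell+n$ times the ample class
$\sum_i\{z_i=e\}$. Since $\ell<0<\ell+n$, the first has cohomology only in degree
$n-1$ and the second only in degree $0$ \cite[\S16]{MumAV}. Hence the homotopy
groups of the source of \eqref{eq:null} are projective over $\pi_*\cO(U)$ and lie
in descent filtration $n-1>0$. The target has nothing in positive filtration. So
\eqref{eq:null} is zero on homotopy groups, and it is null because its source is
projective.
\end{proof}

\end{document}
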